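\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\eqdef}{\overset{def}{=}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}.}

\begin{document}

\title[Bilinear dispersive estimates]{Bilinear dispersive estimates via stationary phase in time and frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let two linear dispersive waves interact quadratically, with a generic set of space-time resonances. Bernicot and Germain showed that the resulting wave decays like $t^{-1}\log t$ in dimension two and like $t^{-3/2}$ in dimension three. We give a short proof, based on one stationary phase lemma and two determinants. It dispenses with one of their three non-degeneracy assumptions. In dimension two, it also lowers the exponent of the weight on the data from $\frac32+\epsilon$ to $1+\epsilon$, which is optimal.
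\end{abstract}
\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

\subsection{The set up}

Let $d\geq2$, and let $u,v,w:\R\times\R^d\to\mathbb C$ solve
\begin{equation}\label{system}
\left\{\begin{array}{l}
i\partial_t u+a(D)u=T_m(v,w)\\
i\partial_t v+b(D)v=0\\
i\partial_t w+c(D)w=0
\end{array}\right.
\qquad\mbox{with}\qquad (u,v,w)(t=0)=(0,f,g).
\end{equation}
The waves are coupled through a symbol $m\in\mathcal C_0^\infty(\R^{2d})$:
$$
T_m(f,g)(x)\eqdef\iint e^{ix\cdot\xi}m(\xi,\eta)\widehat f(\eta)\widehat g(\xi-\eta)\,d\eta\,d\xi.
$$
The dispersion relations $a,b,c$ are smooth and real, and we always suppose that
\begin{equation}\label{hess}
\Hess[a],\ \Hess[b]\ \mbox{and}\ \Hess[c]\ \mbox{are invertible at every point.}
\end{equation}
Localized linear waves then decay like $t^{-d/2}$. The problem is to find out {\bf how much of this decay $u$ retains, and how localized $f$ and $g$ have to be.}

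\subsection{Space-time resonances}

\subsubsection{The resonant sets}
Duhamel's formula reads
\begin{equation}\label{duhamel}
\begin{split}
u(t,x)&=-i\int_0^t\big[e^{i(t-s)a(D)}T_m(v(s),w(s))\big](x)\,ds\\
&=-i\int_0^t\iint e^{i(x\cdot\xi+ta(\xi)+s\phi(\xi,\eta))}m(\xi,\eta)\widehat f(\eta)\widehat g(\xi-\eta)\,d\eta\,d\xi\,ds,
\end{split}
\end{equation}
where $\phi(\xi,\eta)\eqdef-a(\xi)+b(\eta)+c(\xi-\eta)$. The time, space, and space-time resonant sets are, in this order,
$$
\mathcal T\eqdef\{\phi=0\},\qquad \mathcal S\eqdef\{\nabla_\eta\phi=0\},\qquad \mathcal R\eqdef\mathcal T\cap\mathcal S.
$$
The factor $e^{is\phi}$ oscillates in $s$ off $\mathcal T$, and in $\eta$ off $\mathcal S$; see \cite{G1} for an introduction.

\subsubsection{Generic assumptions}
Bernicot and Germain \cite{BG2} impose three conditions at the points of $\mathcal R$:
\begin{itemize}
\item[(A1)] $\det\Hess_\eta[\phi]\neq0$;
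\item[(A2)] $\nabla_\xi\phi\neq0$;
\item[(A3)] for each $\sigma\in[0,1]$, at least one of the matrices $\Hess_\xi[a+\sigma\phi]$ and $\Hess_{(\xi,\eta)}[a+\sigma\phi]$ is invertible.
\end{itemize}
Only the first two will be used here.

\subsection{Previous results}

The space-time resonance method is due to Germain, Masmoudi and Shatah \cite{GMS}, and to Gustafson, Nakanishi and Tsai \cite{GNT}; it extends the normal forms of Shatah \cite{Sh}. Nonlinear problems in which $\mathcal R$ is a sphere were solved in dimension 3 by Germain \cite{G2} and by Ionescu and Pausader \cite{IP}, who introduced (A1), and in dimension 2 by Deng, Ionescu and Pausader \cite{DIP}. For a recent example, see You \cite{Y}. These works use norms adapted to the resonances, and do not aim at the exact rates considered below.

The system \eqref{system} was studied by Bernicot and Germain, in \cite{BG1} for $d=1$ and in \cite{BG2} for $d=2,3$. The main theorem of \cite{BG2} (Theorem 1.2 there) is Theorem \ref{main} below for $d\in\{2,3\}$ and $\gamma>\frac32$, under the additional assumption (A3). Its proof, the only one we know of, splits $m$ into two symbols which are singular on $\mathcal R$, and decomposes both dyadically according to the distance to $\mathcal R$. The first is handled by a bound for singular bilinear multipliers. The second is cut again in $\xi$ and in $s$, at scales depending on the dyadic parameter, and requires five further lemmas.

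Finally, stationary phase bounds which do not require locating the critical points can be found in Alazard, Burq and Zuily \cite{ABZ} and in Oh and Lee \cite{OL}. The version needed here, Lemma \ref{osc}, has several large parameters. We prove it by the classical device of squaring the integral, as in Stein and Shakarchi \cite[Chapter 8]{SS}.

\subsection{Main results and organisation of the paper}

\subsubsection{Bilinear dispersive bounds}
Section \ref{bounds} contains the entire proof of the following theorem.

\begin{theorem}\label{main}
Let $d\geq2$, $\gamma>\frac d2$ and $m\in\mathcal C_0^\infty(\R^{2d})$. Suppose that \eqref{hess} holds, and that (A1) and (A2) hold on $\mathcal R\cap\Supp m$. Then, for $t\geq2$,
\begin{equation}\label{estimate}
\|u(t)\|_{L^\infty}\lesssim\rho(t)\,\|f\|_{L^{2,\gamma}}\|g\|_{L^{2,\gamma}},
\qquad
\rho(t)\eqdef\left\{\begin{array}{ll}t^{-1}\log t&\mbox{if $d=2$}\\ t^{-d/2}&\mbox{if $d\geq3$.}\end{array}\right.
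\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
\item For $0\leq t\leq2$, the Cauchy--Schwarz inequality in \eqref{duhamel} gives $\|u(t)\|_{L^\infty}\lesssim t\|f\|_{L^2}\|g\|_{L^2}$.
\item Whether the condition $\gamma>\frac32$ can be weakened was left open in \cite[Remark 1.3]{BG2}. The theorem shows that it can if $d=2$.
\item (A3) does not follow from the other assumptions. For $d=2$, $a=1-\xi_1^2-\frac12\xi_2^2$ and $b=c=|\xi|^2$, the set $\mathcal R$ is an ellipse on which (A1) and (A2) hold, while (A3) fails at $\sigma=\frac12$.
\end{itemize}
\end{remark}

The idea is to use a fixed smooth cut-off near $\mathcal R$ and to bound the kernel of $(f,g)\mapsto u(t)$ pointwise. Its phase is $t(a+\sigma\phi)$ plus a linear function, where $\sigma=s/t$. For $\sigma$ near $0$ or $1$, stationary phase applies in $(\xi,\eta)$, with the large parameter $t$ for $\xi$ and $s$ for $\eta$. For intermediate $\sigma$ the Hessian in $(\xi,\eta)$ may degenerate. However, (A1) and (A2) make the Hessian in the $d+2$ variables $(\xi_1,\eta,\sigma)$ invertible, if the coordinates are numbered suitably, and $d+2$ variables are exactly enough.

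The phase $a+\sigma\phi$ and the kernel are taken from \cite{BG2}. That paper also applies stationary phase in $(\xi,\eta)$ when $\sigma$ is away from $0$ and the Hessian is invertible, and it uses (A2) to gain from the integral in $\sigma$. The treatment of the non-resonant regions is the standard one of \cite{Sh,GMS}. What we add is the choice of variables and scalings just described, which makes all dyadic decompositions unnecessary.

\subsubsection{Optimality}
In Section \ref{optimal}, which is not needed for Theorem \ref{main}, we show that if $d=2$ and $m$ does not vanish identically on $\mathcal R$, then neither the rate $\rho$ nor the condition $\gamma>1$ can be improved.

\subsection{Notations}
\begin{itemize}
\item $\widehat f(\xi)=\mathcal Ff(\xi)\eqdef(2\pi)^{-d/2}\int e^{-ix\cdot\xi}f(x)\,dx$, and $a(D)$ multiplies $\widehat f$ by $a$.
\item $\langle x\rangle\eqdef(1+|x|^2)^{1/2}$ and $\|f\|_{L^{2,\gamma}}\eqdef\|\langle x\rangle^\gamma f\|_{L^2}$.
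\item $DG$ is the Jacobian matrix of a map $G$, and $r_+\eqdef\max(r,0)$.
\item Unless stated otherwise, the constants in $\lesssim$ and $O(\cdot)$ depend only on $d,\gamma,a,b,c,m$ and on fixed cut-off functions.
\end{itemize}

\section{Bilinear dispersive bounds}\label{bounds}

\subsection{Statement of the results}

We assume \eqref{hess} and $t\geq2$, and distinguish three cases according to the support of $m$.

\begin{proposition}\label{notime}
If $\Supp m\cap\mathcal T=\emptyset$, then
$$\|u(t)\|_{L^\infty}\lesssim t^{-d/2}\|f\|_{L^1}\|g\|_{L^1}.$$
\end{proposition}

\begin{proposition}\label{nospace}
If $\Supp m\cap\mathcal S=\emptyset$ and $\gamma>\frac d2$, then
$$\|u(t)\|_{L^\infty}\lesssim t^{-d/2}\|f\|_{L^{2,\gamma}}\|g\|_{L^{2,\gamma}}.$$
\end{proposition}

\begin{proposition}\label{resonant}
Every point $(\xi_0,\eta_0)\in\mathcal R$ at which (A1) and (A2) hold has an open neighborhood $U$ such that, if $\Supp m\subset U$, then
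$$\|u(t)\|_{L^\infty}\lesssim\rho(t)\|f\|_{L^1}\|g\|_{L^1}.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The compact set $\Supp m$ is covered by the complement of $\mathcal T$, the complement of $\mathcal S$, and finitely many of the sets $U$. By a partition of unity, $m$ is a finite sum of symbols to which one of the propositions applies. Since $u$ is linear in $m$, and $\|f\|_{L^1}\lesssim\|f\|_{L^{2,\gamma}}$ for $\gamma>\frac d2$, the theorem follows.
\end{proof}

\subsection{The kernel and the stationary phase lemma}

Let $f,g\in L^1$. Expanding $\widehat f$ and $\widehat g$ in \eqref{duhamel} and setting $s=t\sigma$, we get
$$
u(t,x)=\frac{-i}{(2\pi)^d}\iint K(t,x,y,z)f(y)g(z)\,dy\,dz,
$$
where
\begin{equation}\label{kernel}
K\eqdef t\int_0^1I(\sigma)\,d\sigma,\qquad I(\sigma)\eqdef\iint e^{i(t\psi+L)}m(\xi,\eta)\,d\xi\,d\eta,
\end{equation}
and
\begin{align*}
\psi&\eqdef a(\xi)+\sigma\phi(\xi,\eta)=(1-\sigma)a(\xi)+\sigma b(\eta)+\sigma c(\xi-\eta),\\
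L&\eqdef(x-z)\cdot\xi+(z-y)\cdot\eta.
\end{align*}
Propositions \ref{notime} and \ref{resonant} thus amount to bounds on $K$ which are uniform in $x,y,z$. They will come from the following lemma, proved in Section \ref{prooflemma}.

\begin{lemma}\label{osc}
Let $\Psi:\R^n\to\R$ be smooth, with
$$
\nabla\Psi(p)=\Lambda G(p)+\ell,
$$
where $\Lambda$ is a constant diagonal matrix with positive diagonal entries and $\ell\in\R^n$. Let $\alpha\in\mathcal C_0^\infty(B(0,M))$, and suppose that
$$
\|\alpha\|_{\mathcal C^{n+1}}+\|G\|_{\mathcal C^{n+2}(B(0,M+1))}\leq M,\qquad |\det DG|\geq\frac1M\ \mbox{ on }\Supp\alpha.
$$
Then
$$
\left|\int_{\R^n}e^{i\Psi(p)}\alpha(p)\,dp\right|\lesssim(\det\Lambda)^{-1/2},
$$
with a constant depending only on $n$ and $M$.
\end{lemma}

Each time we use the lemma, $G$ and $\alpha$ depend smoothly on parameters which range over a compact set, so that a single $M$ serves for all of them. The points $x,y,z$ affect $\nabla\Psi$ only through $\ell$. As a first example, taking $\Lambda=\tau\Id$ and $G=\nabla a$ gives the linear estimate
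\begin{equation}\label{linear}
\|e^{i\tau a(D)}F\|_{L^\infty}\lesssim\langle\tau\rangle^{-d/2}\|F\|_{L^1},\qquad\tau\geq0,
\end{equation}
for $\widehat F$ supported in a fixed ball (the case $\tau\leq1$ being trivial).

\subsection{In the absence of time resonances}

\begin{proof}[Proof of Proposition \ref{notime}]
The symbol $m/\phi$ belongs to $\mathcal C_0^\infty$, and integrating in $\sigma$ gives
$$
K=\iint\left(e^{it(b(\eta)+c(\xi-\eta))}-e^{ita(\xi)}\right)e^{iL}\,\frac m{i\phi}\,d\xi\,d\eta.
$$
Fix $\eta$ and apply Lemma \ref{osc} in $\xi$ to each of the two terms, with $\Lambda=t\Id$, and with $G=\nabla c(\cdot-\eta)$ and $G=\nabla a$ respectively. This yields $|K|\lesssim t^{-d/2}$.
\end{proof}

\subsection{In the absence of space resonances}

\begin{proof}[Proof of Proposition \ref{nospace}]
Any operator $T_m$ with $m\in\mathcal C_0^\infty$ has the form $\iint W(y,z)f(x-y)g(x-z)\,dy\,dz$ with $W$ a Schwartz function. Hence
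\begin{equation}\label{holder}
\|T_m(f,g)\|_{L^1}\lesssim\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
Let $Q_s(f,g)\eqdef T_m(e^{isb(D)}f,e^{isc(D)}g)$. We claim that
\begin{equation}\label{separation}
\|Q_s(f,g)\|_{L^1}\lesssim\langle s\rangle^{-\gamma}\quad\mbox{if}\quad\|f\|_{L^{2,\gamma}}=\|g\|_{L^{2,\gamma}}=1.
\end{equation}
For $s\leq1$ this follows from \eqref{holder}. For $s\geq1$, let $f_s$ and $g_s$ be the restrictions of $f$ and $g$ to $\{|x|\leq s\}$. As $f-f_s$ and $g-g_s$ have $L^2$ norm at most $s^{-\gamma}$, \eqref{holder} reduces the claim to a bound on $Q_s(f_s,g_s)$. Fix an integer $N\geq\gamma$, and integrate by parts $N$ times in $\eta$ using
$$
e^{is\phi}=\frac{\nabla_\eta\phi}{is|\nabla_\eta\phi|^2}\cdot\nabla_\eta e^{is\phi}.
$$
We obtain, for symbols $m_{\mu\nu}\in\mathcal C_0^\infty$ independent of $s$,
$$
Q_s(f_s,g_s)=s^{-N}\sum_{|\mu|+|\nu|\leq N}T_{m_{\mu\nu}}\big(e^{isb(D)}(x^\mu f_s),\,e^{isc(D)}(x^\nu g_s)\big).
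$$
Since $\|x^\mu f_s\|_{L^2}\|x^\nu g_s\|_{L^2}\leq s^{(|\mu|-\gamma)_++(|\nu|-\gamma)_+}\leq s^{N-\gamma}$, the claim follows from \eqref{holder}.

Now \eqref{duhamel}, \eqref{linear} and \eqref{separation} give
$$
\|u(t)\|_{L^\infty}\lesssim\int_0^t\langle t-s\rangle^{-d/2}\langle s\rangle^{-\gamma}\,ds\lesssim t^{-d/2}+t^{-\gamma}\log t\lesssim t^{-d/2},
$$
where we split the integral at $t/2$ and used $\gamma>\frac d2\geq1$.
\end{proof}

\subsection{Study of the space-time resonances}

\begin{proof}[Proof of Proposition \ref{resonant}]
By (A2), we may number the coordinates so that $\partial_{\xi_1}\phi(\xi_0,\eta_0)\neq0$.

\step{Step 1: two determinants} Define
$$
G_\sigma\eqdef(\nabla_\xi\psi,\nabla_\eta\phi),\qquad\Delta_1\eqdef\det D_{(\xi,\eta)}G_\sigma,\qquad\Delta_2\eqdef\det\Hess_{(\xi_1,\eta,\sigma)}[\psi].
$$
We evaluate these determinants at $(\xi_0,\eta_0)$. Let $A$, $B$, $C$ be the Hessians of $a$, $b$, $c$ at $\xi_0$, $\eta_0$, $\xi_0-\eta_0$. They are invertible by \eqref{hess}, and so is $B+C=\Hess_\eta[\phi]$ by (A1). First,
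$$
\Delta_1=\det\begin{pmatrix}(1-\sigma)A+\sigma C&-\sigma C\\-C&B+C\end{pmatrix}
=\left\{\begin{array}{ll}\det A\,\det(B+C)&\mbox{if $\sigma=0$}\\ \det B\,\det C&\mbox{if $\sigma=1$.}\end{array}\right.
$$
Second, since $\partial_\sigma\psi=\phi$ and $\nabla_\eta\phi(\xi_0,\eta_0)=0$,
$$
\Delta_2=\det\begin{pmatrix}*&*&\partial_{\xi_1}\phi\\ *&\sigma(B+C)&0\\ \partial_{\xi_1}\phi&0&0\end{pmatrix}
=-\sigma^d(\partial_{\xi_1}\phi)^2\det(B+C).
$$
Thus $\Delta_1\neq0$ for $\sigma\in\{0,1\}$, and $\Delta_2\neq0$ for $\sigma\neq0$. By continuity and compactness we can choose $\delta\in(0,\frac14)$, and then a neighborhood $U$ of $(\xi_0,\eta_0)$, such that
$$
\Delta_1\neq0\ \mbox{ on }U\times\big([0,2\delta]\cup[1-2\delta,1]\big),\qquad\Delta_2\neq0\ \mbox{ on }U\times[\delta,1-\delta].
$$
Let $\Supp m\subset U$. Pick $\chi\in\mathcal C_0^\infty((\delta,1-\delta))$ equal to $1$ on $[2\delta,1-2\delta]$, and split \eqref{kernel} as
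$$
K=t\int_0^1(1-\chi(\sigma))I(\sigma)\,d\sigma+t\int_0^1\chi(\sigma)I(\sigma)\,d\sigma\eqdef K_1+K_2.
$$

\step{Step 2: estimating $K_1$} If $\sigma\leq1/t$, fix $\eta$ and apply Lemma \ref{osc} in $\xi$, with $\Lambda=t\Id$, $G=\nabla a$ and $\alpha=e^{it\sigma\phi}m$. The derivatives of $\alpha$ are bounded because $t\sigma\leq1$, so $|I(\sigma)|\lesssim t^{-d/2}$.

If $1/t\leq\sigma\leq1$ and $\chi(\sigma)\neq1$, observe that
$$
\nabla_{(\xi,\eta)}(t\psi)=\Lambda G_\sigma\qquad\mbox{with}\qquad\Lambda=\begin{pmatrix}t\Id&0\\0&t\sigma\Id\end{pmatrix}.
$$
As $\Delta_1\neq0$, Lemma \ref{osc} applies in $(\xi,\eta)$ and gives $|I(\sigma)|\lesssim t^{-d/2}(t\sigma)^{-d/2}$. Therefore
$$
|K_1|\lesssim t^{-d/2}\left(1+\int_1^t\frac{ds}{s^{d/2}}\right)\lesssim\rho(t).
$$

\step{Step 3: estimating $K_2$} Fix $\xi_2,\dots,\xi_d$. As $\Delta_2\neq0$, Lemma \ref{osc} applies in the $d+2$ variables $p=(\xi_1,\eta,\sigma)$, with $\Lambda=t\Id$, $G=\nabla_p\psi$ and $\alpha=\chi(\sigma)m(\xi,\eta)$. Integrating the result over the bounded set of $(\xi_2,\dots,\xi_d)$, we find
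$$
|K_2|\lesssim t\cdot t^{-\frac{d+2}2}=t^{-d/2}.
$$
Hence $|K|\lesssim\rho(t)$, as desired.
\end{proof}

\subsection{Proof of Lemma \ref{osc}}\label{prooflemma}

All constants in this proof depend only on $n$ and $M$. For $q\in\R^n$, set $G_q(p)\eqdef\int_0^1G(p+\theta q)\,d\theta$, so that
$$
\Psi(p+q)-\Psi(p)=\ell\cdot q+\Lambda q\cdot G_q(p).
$$
On $\Supp\alpha$, the matrix $DG$ has a bounded inverse, and $DG_q=DG+O(|q|)$ for $|q|\leq1$. There is thus $r\in(0,1)$ such that, for $|q|\leq r$ and $p\in\Supp\alpha$,
\begin{equation}\label{nonstationary}
|\nabla_p(\omega\cdot G_q(p))|\gtrsim|\omega|\qquad\mbox{for all }\omega\in\R^n.
\end{equation}
By a partition of unity, we may assume that $\Supp\alpha$ has diameter at most $r$. Then
$$
\left|\int e^{i\Psi}\alpha\,dp\right|^2=\int_{|q|\leq r}e^{i\ell\cdot q}\int e^{i\Lambda q\cdot G_q(p)}\alpha(p+q)\overline{\alpha(p)}\,dp\,dq.
$$
The phase of the inner integral satisfies \eqref{nonstationary} with $\omega=\Lambda q$, and its derivatives of order at most $n+2$ are $O(|\omega|)$. Integrating by parts $n+1$ times when $|\omega|\geq1$, we see that the inner integral is $O(\langle\Lambda q\rangle^{-n-1})$. The lemma follows, since
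$$
\int_{\R^n}\langle\Lambda q\rangle^{-n-1}\,dq\lesssim(\det\Lambda)^{-1}.
$$
This also completes the proof of Theorem \ref{main}. \qed

\section{Optimality in dimension two}\label{optimal}

\subsection{Statement of the result}

The logarithmic loss was discovered in \cite[Theorem 2.1]{BG2}, which gives an asymptotic equivalent of $u$ under stronger assumptions. The lower bound below keeps track of the dependence on the data, which settles the question of the weight as well.

\begin{proposition}\label{lower}
Let $d=2$, and let $(\xi_0,\eta_0)\in\mathcal R$ be a point where (A1) and (A2) hold and $m\neq0$. There exist $\kappa>0$ and a ball $V$ centered at $\eta_0$ such that, for all Schwartz functions $f,g$ with $\Supp\widehat f\subset V$,
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\frac t{\log t}\|u(t)\|_{L^\infty}\geq\kappa\,|\widehat f(\eta_0)\widehat g(\xi_0-\eta_0)|.
\end{equation}
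Consequently, \eqref{estimate} fails if $\rho$ is replaced by a function which is $o(\rho)$, and it fails if $\gamma\leq1$.
\end{proposition}

\subsection{Proof of Proposition \ref{lower}}

In Steps 1 and 2, the constants in $O(\cdot)$ may depend on $f$ and $g$.

\step{Step 1: the profile} By (A1), the set $\mathcal S$ is a smooth graph $\eta=H(\xi)$ near $(\xi_0,\eta_0)$. The function $\Phi(\xi)\eqdef\phi(\xi,H(\xi))$ satisfies $\Phi(\xi_0)=0$ and, by (A2), $\nabla\Phi(\xi_0)\neq0$. If $V$ is small, the stationary phase expansion with parameters \cite[Section 7.7]{H} gives, uniformly for $\xi$ near $\xi_0$ and $s\geq1$,
$$
\int e^{is\phi}m\,\widehat f(\eta)\widehat g(\xi-\eta)\,d\eta=\frac{e^{is\Phi(\xi)}}s\beta(\xi)+O(s^{-2}).
$$
Here $\beta$ is smooth, and
$$
|\beta(\xi_0)|=\frac{2\pi\,|m(\xi_0,\eta_0)\widehat f(\eta_0)\widehat g(\xi_0-\eta_0)|}{|\det\Hess_\eta[\phi](\xi_0,\eta_0)|^{1/2}}.
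$$
By \eqref{duhamel}, the profile $h(t)\eqdef e^{-ita(D)}u(t)$ therefore satisfies, near $\xi_0$,
$$
\widehat h(t,\xi)=-2\pi i\int_1^te^{is\Phi(\xi)}\beta(\xi)\,\frac{ds}s+O(1).
$$

\step{Step 2: averaging the profile} Fix $\varphi\in\mathcal C_0^\infty(\R^2)$ with integral $1$. For large $t$, let
$$
\varphi_t(\xi)\eqdef t\,\varphi(\sqrt t(\xi-\xi_0)),\qquad J(t)\eqdef\int\widehat h(t,\xi)\varphi_t(\xi)\,d\xi.
$$
For $1\leq s\leq\sqrt t$, the integral $\int e^{is\Phi}\beta\varphi_t\,d\xi$ equals $\beta(\xi_0)+O(s/\sqrt t)$, because $\Phi(\xi_0)=0$. For $s\geq\sqrt t$ it is $O(\sqrt t/s)$, by one integration by parts. Hence
$$
J(t)=-\pi i\,\beta(\xi_0)\log t+O(1).
$$

\step{Step 3: conclusion} The functions
$$
\theta_t(\zeta)\eqdef t\,a(\xi_0+\zeta/\sqrt t)-t\,a(\xi_0)-\sqrt t\,\nabla a(\xi_0)\cdot\zeta
$$
are bounded on $\Supp\varphi$, together with all their derivatives, uniformly in $t\geq1$. The norm $\|\mathcal F(\cdot)\|_{L^1}$ is invariant under translations, modulations and dilations. So, with a constant independent of $f$ and $g$,
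$$
|J(t)|\leq\|u(t)\|_{L^\infty}\|\mathcal F(e^{-ita}\varphi_t)\|_{L^1}=t\,\|u(t)\|_{L^\infty}\|\mathcal F(e^{-i\theta_t}\varphi)\|_{L^1}\lesssim t\,\|u(t)\|_{L^\infty}.
$$
Together with Step 2, this proves \eqref{liminf}, and thus the optimality of $\rho$.

If \eqref{estimate} held for some $\gamma\leq1$, then fixing $g$ with $\widehat g(\xi_0-\eta_0)=1$ in \eqref{liminf} would give $|\widehat f(\eta_0)|\lesssim\|\widehat f\|_{H^1}$ for all $\widehat f\in\mathcal C_0^\infty(V)$. This is false, since point evaluation is not continuous on $H^1(\R^2)$. \qed

\end{document}
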